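# The Gap Problem for Killing Tensors in Arbitrary Rank and Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spaces of constant curvature carry the largest possible number of Killing tensors. The second largest number is classical for Killing vectors and for rank two on surfaces, but in general the integrability conditions of the Killing equation are too large to be solved. We determine this number for pseudo-Riemannian metrics in every dimension $n\geq3$ and every rank. The proof regards the metrics with many Killing tensors as an algebraic variety with a group action and degenerates each of them to one of two explicit models. For $n\neq4$ the bound is attained in every indefinite signature, by a single plane wave for all ranks at once. For $n=4$ it is attained by the complex projective plane.

## 1. Introduction

The orbits around a rotating black hole can be computed by quadratures, although its isometries are too few to explain this. The missing constant of motion comes from a Killing tensor. The present paper determines how many such hidden symmetries a space can have before its curvature is forced to be constant.

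### 1.1. What is the gap problem?

A Killing tensor of rank $d$ is a first integral of the geodesic flow which is a homogeneous polynomial of degree $d$ in the momenta. On a connected $n$-dimensional pseudo-Riemannian manifold $(M,g)$ these form a vector space $\mathcal K_d(g)$ of dimension at most
$$\nu(n,d)=\frac1n\binom{n+d}{d+1}\binom{n+d-1}{d}.$$
Simply connected spaces of constant curvature attain this bound [Ta83, Th86]. The *gap problem* asks for the *submaximal dimension*, that is, the largest value of $\dim\mathcal K_d(g)$ among all metrics which are not of constant curvature.

### 1.2. State-of-the-art

For Killing vectors the question goes back to Fubini. The Riemannian answer is $\frac12n(n-1)+1$, except that it is $8$ for $n=4$ [Wa47, Ya53, Is55]. The analogous problems for projective, affine and conformal vector fields have been solved in [KM14, KT17].

Much less is known in higher rank. For surfaces and $d=2$ the answer is $4$, by a theorem of Koenigs [Ko96], and higher ranks on surfaces are discussed in [Kr08]. In higher dimensions, Killing tensors have been counted for particular metrics, such as complex projective space [Ea23], other symmetric spaces [MN26] and four-dimensional wave spacetimes [KT10, KS22]. Closest to our work is that of Keane and Tupper [KT10], who found the additional rank two tensors of the wave (1.2) below for $n=4$.

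To our knowledge, the submaximal dimension has not been determined for any pair with $n\geq3$ and $d\geq2$. The prolongation of the Killing equation is available [Wo98], but its integrability conditions are unwieldy already in rank two. *We solve the problem for all $n\geq3$ and all $d$ without writing these conditions down.*

### 1.3. First result: Two models suffice

We phrase our limit argument in the language of Kress, Schöbel and Vollmer [KSV19]. They prolong the equations of a second-order superintegrable system and read the integrability conditions as algebraic equations. The classification space then becomes a variety with a group action, whose orbit closures describe the limits of such systems.

We use this language with the metric as the unknown. The Taylor series of metrics with at least $N$ Killing tensors form a variety, invariant under complex coordinate changes. We show that if it contains a metric of non-constant curvature, then it contains either one explicit metric with nilpotent Weyl curvature or a non-flat, conformally flat plane wave.

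Three ideas are borrowed. That symmetries survive in limits of metrics was observed by Geroch [Ge69]. The plane wave limit is due to Penrose [Pe76]. The reduction to a highest weight curvature tensor is central to the work of Kruglikov and The [KT17].

### 1.4. Second result: The submaximal dimension

For $a\geq b\geq0$ and $N\geq2$ let
$$D_{a,b}(N)=\frac{a-b+1}{N-1}\binom{a+N-1}{N-2}\binom{b+N-2}{N-2},$$
and put
$$\rho(n,d)=\sum_{\substack{0\leq b\leq d\\ d-b\text{ even}}}D_{d,b}(n),\qquad
\alpha(n,d)=\rho(n,d)+\sum_{j=1}^d\Bigl\lceil\frac j2\Bigr\rceil\rho(n-1,d-j).\tag{1.1}$$
*We prove that the submaximal dimension is $\alpha(n,d)$ for $n\neq4$, and $\binom{d+7}7-\binom{d+4}7$ for $n=4$* (Theorem 7.3). The value $\alpha(n,d)$ is attained by the plane wave
$$g=s\,\bigl(2\,ds\,dv+|dx|^2\bigr),\qquad s>0,\quad x\in\mathbb R^{n-2},\tag{1.2}$$
where $|dx|^2$ is flat of any signature.

| | $n=3$ | $n=4$ | $n=5$ | $n=6$ |
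|---|---|---|---|---|
| $d=1$ | 6, **4** | 10, **8** | 15, **11** | 21, **16** |
| $d=2$ | 20, **14** | 50, **36** | 105, **72** | 196, **137** |
| $d=3$ | 50, **32** | 175, **119** | 490, **318** | 1176, **777** |

*Table 1. Maximal and submaximal (bold) dimensions.*

### 1.5. What remains open?

The upper bound holds in every signature. If the signature is prescribed, we prove that the bound is attained except in two cases: definite signature with $n\neq4$, and Lorentzian signature with $n=4$. For these we give lower bounds in Section 8, but not the exact value. Surfaces are not treated here.

**Structure of the paper.** Section 2 fixes notation. The variety is introduced in Section 3 and the two models are derived in Section 4. Their Killing tensors are counted in Sections 5 and 6. Section 7 compares the counts and proves the main theorem, and Section 8 lists examples.

## 2. Preliminaries

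### 2.1. Killing tensors

Throughout, $n\geq3$ and manifolds are smooth and connected. We write $h=g^{ij}p_ip_j$, so that the Killing equation is $\{K,h\}=0$. We use the standard fact that a Killing tensor of rank $d$ is determined by its $d$-jet at one point [Th86, Wo98].

### 2.2. Flat space

Let $S_{a,b}$ be the irreducible $\mathrm{GL}_N$-module with two rows of lengths $a\geq b$. It has dimension $D_{a,b}(N)$. Let $R_w$ be the irreducible $\mathrm{SL}_2$-module of dimension $w+1$.

The group $\mathrm{SL}_2$ acts on pairs (position, velocity) in $\mathbb C^N$. By Cauchy's formula [FH91], the polynomials on phase space decompose as
$$\bigoplus_{a\geq b\geq0}S_{a,b}\otimes R_{a-b}.\tag{2.1}$$
The flat geodesic vector field $X_0$ is a raising operator of $\mathrm{SL}_2$. We choose a weight basis $f_0,\dots,f_w$ of $R_w$ with $X_0f_i=f_{i+1}$ and $X_0f_w=0$. Then $S_{a,b}\otimes f_i$ has degree $b+i$ in the momenta and degree $a-i$ in the positions.

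Consequently, the flat Killing tensors of rank $a$ with coefficients homogeneous of degree $b$ form a copy of $S_{a,b}$, and there are none for $b>a$. As an algebra, they are generated by the linear and angular momenta [Th86].

### 2.3. A second formula for $\alpha$

**Lemma 2.1.** *With $w=a-b$ we have*
$$\alpha(n,d)=\sum_{d\geq a\geq b\geq0}\mu_{a,b}\,D_{a,b}(n-1),\qquad
\mu_{a,b}=\Bigl\lfloor\frac w2\Bigr\rfloor+1+\begin{cases}\lfloor\frac{d-a}2\rfloor&w\text{ even},\\0&w\text{ odd}.\end{cases}$$

*Proof.* The branching rule gives $D_{d,k}(n)=\sum_{d\geq a\geq k\geq b}D_{a,b}(n-1)$. Hence $D_{a,b}(n-1)$ occurs in $\rho(n,d)$ once for each $k\in[b,a]$ with $d-k$ even. For odd $w$ there are $(w+1)/2$ such $k$. For even $w$ there are $w/2+1$ or $w/2$, according as $d-a$ is even or odd. The remaining sum in (1.1) contributes $\lceil(d-a)/2\rceil$ for even $w$ and nothing for odd $w$. ∎

## 3. The variety of metrics with many Killing tensors

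**Definition 3.1.** A *formal metric* is a symmetric $n\times n$ matrix $g$ of complex formal power series in $n$ variables, invertible at the origin. We write $\mathcal K_d(g)$ for its space of formal Killing tensors of rank $d$, and put
$$\mathcal X_{d,N}=\{g:\dim_{\mathbb C}\mathcal K_d(g)\geq N\}.$$

By Section 2.1, if a smooth metric has $N$ independent Killing tensors of rank $d$, then its Taylor series at any point lies in $\mathcal X_{d,N}$.

**Proposition 3.2.** *The set $\mathcal X_{d,N}$ is the common zero set of a family of polynomials in the Taylor coefficients of $g^{ij}$. It is invariant under formal coordinate changes and under constant rescalings of $g$.*

*Proof.* Let $\mathcal E_r$ be the space of rank $d$ tensors with polynomial coefficients of degree at most $r$ for which $\{K,h\}$ has no terms of degree less than $r$ in the positions. It is the kernel of a matrix whose entries are linear in finitely many Taylor coefficients of $g^{ij}$. Moreover, $\mathcal K_d(g)$ is the inverse limit of the $\mathcal E_r$.

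The kernel of the truncation $\mathcal E_{r+1}\to\mathcal E_r$ consists of flat Killing tensors with coefficients homogeneous of degree $r+1$. For $r\geq d$ it is therefore zero, so that
$$\dim\mathcal K_d(g)=\min_{r\geq d}\dim\mathcal E_r.$$
Each condition $\dim\mathcal E_r\geq N$ is the vanishing of a set of minors. The invariance is clear. ∎

We say that $g$ *degenerates* to a formal metric $g'$ if $g'$ is a coefficientwise limit of metrics in the orbit of $g$.

**Corollary 3.3.** *The set $\mathcal X_{d,N}$ is closed under coefficientwise limits of formal metrics. In particular, if $g$ degenerates to $g'$, then $\dim\mathcal K_d(g)\leq\dim\mathcal K_d(g')$ for all $d$.* ∎

## 4. Degenerations

**Definition 4.1.** For $n\geq4$ and $\kappa\neq0$, the *Weyl model* is
$$2\,dx_1dy_1+2\,dx_2dy_2+\sum_{j=5}^ndx_j^2+\kappa\,(x_1dx_2-x_2dx_1)^2.\tag{4.1}$$
For $n\geq3$ and a formal series $u(s)$ with $u'(0)\neq0$, the *plane wave with profile $u$* is
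$$g_u=V(s)\bigl(2\,ds\,dv+|dx|^2\bigr),\qquad V=u',\quad x\in\mathbb C^{n-2}.\tag{4.2}$$
Here $|x|^2=x\cdot x$ is the standard complex quadratic form.

**Proposition 4.2.** *At a point where its Weyl tensor is non-zero, a metric degenerates to a Weyl model.*

*Proof.* The tensors $(a\wedge b)\otimes(a\wedge b)$, where $a,b$ span a totally null complex plane, are algebraic Weyl tensors. They span the space of all such tensors, since this space is irreducible under $\mathrm O(n,\mathbb C)$. Hence there is a totally null plane with $R(a,b,a,b)=W(a,b,a,b)\neq0$.

In normal coordinates,
$$g=g(0)-\tfrac13R_{ikjl}\,x^kx^l\,dx^idx^j+\text{terms of higher order}.$$
After a complex linear change, $g(0)$ is the flat part of (4.1) and the plane is spanned by $\partial_{x_1},\partial_{x_2}$. Give weight $1$ to $x_1,x_2$, weight $3$ to $y_1,y_2$ and weight $2$ to the other coordinates, and the same weights to their differentials.

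Then $g(0)$ has weight $4$. Every other monomial has at least four factors, and it has weight $4$ only if it has exactly four factors, all of weight $1$. Rescale the coordinates by the corresponding powers of $\varepsilon$, divide $g$ by $\varepsilon^4$ and let $\varepsilon\to0$. The limit is (4.1) with $\kappa=-\frac13R_{1212}$. ∎

**Proposition 4.3.** *Suppose the Weyl tensor of $g$ vanishes identically and $g$ is not of constant curvature. Then at some point $g$ degenerates to a plane wave whose profile is not a Möbius function.*

*Proof.* By Schur's theorem the Ricci tensor is not a multiple of $g$ at some point. There we find a complex null vector $a$ with $\operatorname{Ric}(a,a)\neq0$.

For $n\geq4$ the metric is conformally flat by the Weyl–Schouten theorem. Thus
$$g=\Omega(s,v,x)\,(2\,ds\,dv+|dx|^2),\qquad a=\partial_s\text{ at the origin}.$$
For $n=3$ choose a formal solution $v$ of $g^{ij}v_{,i}v_{,j}=0$ with gradient $a$ at the origin. Complete it to coordinates $(u,v,x)$ in which the gradient of $v$ is $\partial_u$. Then
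$$g=2\,du\,dv+c_0\,dv^2+2c_1\,dv\,dx+c_2\,dx^2.$$

In both cases substitute $(v,x)\mapsto(\varepsilon^2v,\varepsilon x)$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. The first limit is (4.2) with $V=\Omega(s,0,0)$. The second becomes (4.2) in the coordinate $s$ given by $ds=du/c_2(u,0,0)$.

The number $\operatorname{Ric}(a,a)$ does not depend on $\varepsilon$, so it is non-zero in the limit. For (4.2) we have
$$\operatorname{Ric}(\partial_s,\partial_s)=(n-2)\,V^{1/2}\bigl(V^{-1/2}\bigr)'',\tag{4.3}$$
and this vanishes if $u$ is a Möbius function. ∎

## 5. Killing tensors of the Weyl model

Let $e\in\mathfrak{gl}_n$ be a matrix of rank two with $e^2=0$. It acts on each $S_{a,b}$, and below $e^{w+1}$ denotes a power of this action.

**Proposition 5.1.** *For the Weyl model, $\mathcal K_d$ has dimension*
$$\beta(n,d)=\sum_{w=0}^d\dim\ker\bigl(e^{w+1}\colon S_{d,d-w}\to S_{d,d-w}\bigr),$$
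*and all its elements are polynomial.*

*Proof.* Let $p_i$ and $q_i$ be the momenta conjugate to $x_i$ and $y_i$, and put $\ell=x_1q_2-x_2q_1$. Then $h$ is the flat Hamiltonian minus $\kappa\ell^2$. The geodesic vector field is therefore $X_0+T$ with $T=-\kappa\ell e$, where
$$e=x_1\partial_{y_2}-x_2\partial_{y_1}+q_1\partial_{p_2}-q_2\partial_{p_1}.$$
For $i=1,2$ the flat velocities of $x_i$ and $y_i$ are $q_i$ and $p_i$. So $e$ is the action of a matrix as above on positions and velocities alike. Moreover, $\ell$ is $\mathrm{SL}_2$-invariant and $e\ell=0$. Hence $T$ commutes with $\mathrm{SL}_2$, and in (2.1) it maps $S_{a,b}$ to $S_{a+1,b+1}$.

It follows that each $\mathrm{SL}_2$-isotypic component of a formal Killing tensor is again a Killing tensor. In rank $d$, the component of type $R_w$ is a polynomial
$$K=\sum_{i=0}^wm_i\otimes f_i,\qquad m_w\in S_{d,d-w},$$
where $m_w=0$ if $w>d$. The equation $(X_0+T)K=0$ reads
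$$m_{i-1}=-Tm_i\quad(1\leq i\leq w),\qquad Tm_0=0.$$
Thus $K$ is determined by $m_w$, and the only condition is $T^{w+1}m_w=0$. Since multiplication by $\ell$ is injective, this is equivalent to $e^{w+1}m_w=0$. ∎

## 6. Killing tensors of plane waves

### 6.1. Reduction to a vanishing condition

Let $p_s,P,p$ be the momenta conjugate to $s,v,x$ in (4.2). Up to the factor $V$, the geodesic vector field is
$$P\partial_s+p\cdot\partial_x+p_s\partial_v+\tfrac12V'h\,\partial_{p_s},\qquad h=\frac{2Pp_s+|p|^2}V.$$
It annihilates $P$, $h$ and
$$A=p,\qquad B=sp-Px,\qquad L_{ab}=x_ap_b-x_bp_a,\qquad E=P(2vP+x\cdot p)-uh.$$
The integral $E$ comes from a homothety, by a construction of Koutras [Ko92].

Let $\mathcal Y$ be the algebra generated by $P,A,B,L$. It is the algebra of flat Killing tensors in the $n-1$ variables $(s,x)$, and
$$PL_{ab}=A_aB_b-A_bB_a.$$
The functions $h$ and $E$ are algebraically independent over $\mathcal Y$. Adding constants to $s$ or $u$ does not change $\mathcal Y[h,E]$, so what follows applies at any base point.

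If an element of $\mathcal Y$ vanishes for $P=0$, then its quotient by $P$ is again a flat Killing tensor. Hence $\bar{\mathcal Y}=\mathcal Y/P\mathcal Y$ is the subring of $\mathbb F=\mathbb C(s,x,p)$ generated by $p$, $sp$ and $L$.

**Lemma 6.1.** *Every Killing tensor of $g_u$ has the form $f/P^k$ with $f\in\mathcal Y[h,E]$ and $k\in\mathbb Z$.*

*Proof.* The dilations $(v,x)\mapsto(\varepsilon^2v,\varepsilon x)$ are homotheties, so the weight components of a Killing tensor $K$ are Killing tensors. As $\mathcal K_d$ is finite dimensional, only finitely many are non-zero. Thus $K$ is polynomial in $v$ and $x$.

On $s=0$, the functions $P^{\pm1},A,B,h,E$ generate all polynomials in $P^{\pm1},p,x,p_s,v$. So $K$ agrees there with a polynomial in these integrals. The difference is an integral vanishing on $s=0$. It is zero, since the coefficient $P$ of $\partial_s$ is invertible. ∎

Let $Q\neq0$ be a point of the $(h,E)$-plane over an extension of $\mathbb F$. Choose affine coordinates centred at $Q$, the second of which is a *linear* form, and give them the weights $1$ and $2$. The *order* of a polynomial at $Q$ is the least weight of its monomials. This is a valuation, independent of the choices. We use it at the point
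$$Q=(h_0,-uh_0),\qquad h_0=|p|^2/V,$$
with the coordinates $h-h_0$ and $E+uh$. Let $I_k\subseteq\bar{\mathcal Y}[h,E]$ consist of the polynomials of order at least $k$ at $Q$. Further subscripts denote the degree in the momenta, for which $h$ and $E$ have degree $2$.

**Proposition 6.2.** *We have $\displaystyle\dim\mathcal K_d(g_u)\leq\sum_{k\in\mathbb Z}\dim(I_k)_{d+k}$.*

*Proof.* Filter $\mathcal K_d$ by its intersections with $P^{-k}\mathcal Y[h,E]$. The map $f/P^k\mapsto f|_{P=0}$ embeds the $k$-th quotient in $\bar{\mathcal Y}[h,E]_{d+k}$. It remains to show that the image lies in $I_k$.

Expand $f=\sum c_{ij}(h-h_0)^i(E+uh)^j$, with coefficients depending only on $s,x,p,P$. Modulo $x\cdot p$ this is
$$f\equiv\sum c_{ij}\,(2p_s/V)^i\,(2v)^j\,P^{i+2j}.$$
As a function on phase space, $f$ is divisible by $P^k$. Comparing powers of $p_s$ and $v$ shows that $c_{ij}|_{P=0}$ vanishes modulo $x\cdot p$ whenever $i+2j<k$.

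Now $c_{ij}|_{P=0}$ depends on $x$ only through $L$. It is therefore unchanged if $x$ is replaced by $x-(x\cdot p)\,p/|p|^2$, and so it vanishes identically. ∎

### 6.2. Non-rational profiles

**Lemma 6.3.** *Let $u\notin\mathbb C(s)$ and $k\geq0$. A non-zero polynomial in $\mathbb F[h,E]$ of order at least $k$ at $Q$ has degree at least $k$ in $(h,E)$. Those of degree $k$ span a space of dimension at most $\lfloor k/2\rfloor+1$ over $\mathbb F$.*

*Proof.* Suppose first that $u$ is transcendental over $\mathbb C(s)$, and hence over $\mathbb F$. The polynomials vanishing at $Q$ then form a prime ideal which is not maximal. If it is zero, there is nothing to prove. Otherwise it is generated by an irreducible polynomial $F$.

If $F$ had order at least two, then $hF_h+EF_E$ would vanish at $Q$ and hence be a multiple of $F$. Then $F$ would be homogeneous, and $F(1,-u)=0$ would contradict transcendence. So $F$ has order one. The polynomials of order at least $k$ are thus the multiples of $F^k$, and both claims follow.

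Now let $u$ be algebraic over $\mathbb C(s)$. Then $V=u'$ lies in $\mathbb C(s,u)$, and $u$ has a conjugate over $\mathbb F$ different from itself. So $Q$ has a conjugate $Q'$ which is linearly independent of $Q$. A polynomial over $\mathbb F$ has the same order at both points.

Over the algebraic closure, choose linear coordinates $(h_1,h_2)$ with $Q=(1,0)$ and $Q'=(0,1)$, and put
$$F_1=h_1+h_2-1,\qquad F_2=h_1h_2.$$
At both points these have orders $1$ and $2$, with algebraically independent initial forms. Every polynomial is uniquely of the form $\varphi_0(F_1,F_2)+h_1\varphi_1(F_1,F_2)$.

Since $h_1$ takes different values at $Q$ and $Q'$, the terms of least weight cannot cancel at both points. Order at least $k$ therefore allows only the terms $F_1^iF_2^jh_1^\epsilon$ with $\epsilon\in\{0,1\}$ and $i+2j\geq k$. These have degree $i+2j+\epsilon$ and linearly independent top degree parts. Exactly $\lfloor k/2\rfloor+1$ of them have degree $k$. ∎

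**Proposition 6.4.** *If $u$ is not rational, then $\dim\mathcal K_d(g_u)\leq\alpha(n,d)$.*

*Proof.* Fix a monomial order in $(h,E)$ refining the degree. Polynomials with distinct leading monomials are linearly independent over $\mathbb F$. By Lemma 6.3, the number of leading monomials of degree $m$ occurring in $I_k$ is zero for $m<k$, at most $\lfloor m/2\rfloor+1$ for $m=k$, and at most $m+1$ for $m>k$. Each contributes at most $\dim\bar{\mathcal Y}_{d+k-2m}$ to the sum in Proposition 6.2.

Let $Y(t)=\sum_{a\geq b}D_{a,b}(n-1)t^a$ be the Hilbert series of $\mathcal Y$. Then $\dim\mathcal K_d$ is at most the coefficient of $t^d$ in
$$(1-t)Y(t)\sum_{m\geq0}\left[\Bigl(\Bigl\lfloor\frac m2\Bigr\rfloor+1\Bigr)t^m+(m+1)\frac{t^{m+1}}{1-t}\right]=\frac{Y(t)}{1-t}\cdot\frac{1+t^2}{1-t^2}.$$
With $w=a-b$ and $D=D(n-1)$, this coefficient is
$$\sum_{d\geq a\geq b}\Bigl(D_{a,b}+2\sum_{1\leq j\leq w/2}D_{a-2j,b}\Bigr).$$
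The quotient $D_{a,b}/(a-b+1)$ is non-decreasing in $a$, and
$$(w+1)+2\sum_{1\leq j\leq w/2}(w-2j+1)=\Bigl\lceil\frac{(w+1)^2}2\Bigr\rceil\leq(w+1)\Bigl(\Bigl\lfloor\frac w2\Bigr\rfloor+1\Bigr).$$
So each summand is at most $(\lfloor w/2\rfloor+1)D_{a,b}$, and Lemma 2.1 applies. ∎

### 6.3. Rational profiles

A second degeneration reduces rational profiles to powers.

**Lemma 6.5.** *Let $u$ be rational of degree at least two. Then there is an integer $q\geq2$ such that $\dim\mathcal K_d(g_u)$ is at most the corresponding dimension for the profile $s^q/q$ at $s=1$.*

*Proof.* By Lemma 6.1, the Killing tensors of $g_u$ are rational and are regular outside finitely many hyperplanes $s=\text{const}$. We may therefore move the base point to any point outside these.

By the Riemann–Hurwitz formula, $u$ has a critical point $s_0\in\mathbb P^1$ with finite critical value. The substitution
$$(s,v,x)\mapsto\Bigl(-\frac1s,\ v+\frac{|x|^2}{2s},\ \frac xs\Bigr)$$
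multiplies $2\,ds\,dv+|dx|^2$ by $s^{-2}$. It thus transforms $g_u$ into the plane wave with profile $u(-1/s)$, and we may assume that $s_0$ is finite.

Then $V(s_0+\varepsilon s)=c\,\varepsilon^{q-1}(s^{q-1}+O(\varepsilon))$ with $c\neq0$ and $q\geq2$. Substitute $(s,v)\mapsto(s_0+\varepsilon s,v/\varepsilon)$, divide the metric by $c\,\varepsilon^{q-1}$ and apply Corollary 3.3 at $s=1$. ∎

From now on let $u=s^q/q$. We replace $E$ by
$$\tilde E=qE+A\cdot B,$$
and order the monomials $\tilde E^ih^j$ first by $j$ and then by $i$. In $\mathbb F[h,\tilde E]$ put
$$\eta=\frac{s^{q-1}h}{|p|^2},\qquad\zeta=\frac{\tilde E}{s|p|^2},\qquad\gamma=\zeta+\eta-1.$$
Then $h-h_0$ is proportional to $\eta-1$, and $E+uh$ is proportional to $\gamma$. So the order at $Q$ can be computed in the coordinates $\zeta,\gamma$ with weights $1,2$.

The grading which gives $s,\tilde E,h,x,p$ the degrees $1,1,1-q,0,0$ gives degree zero to $\eta$ and $\zeta$. Hence $I_k$ is spanned by homogeneous elements.

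**Lemma 6.6.** *Let $\varphi\in I_k$ be homogeneous for this grading, with leading term $c\,\tilde E^ih^j$, where $c$ has degree $r$ in $s$. Then there is an integer $l$ with*
$$0\leq l\leq\min(i,j),\qquad k\leq i+2j-l,\qquad k\leq i+r+l.\tag{6.1}$$

*Proof.* Write $\varphi=s^\omega f(\zeta,\eta)$, with $f$ defined over $\mathbb C(x,p)$ and $\omega=r+i-(q-1)j$. The coefficients of $\varphi$ are polynomial in $s$. So every monomial $\zeta^{i'}\eta^{j'}$ of $f$ satisfies $j'\leq j$ and $i'\leq\omega+(q-1)j'$. As $q\geq2$, it follows that
$$i'-j'\leq\omega+(q-2)j=r+i-j.\tag{6.2}$$

The polynomial $\Gamma=\zeta\eta+\eta-1=\gamma+\zeta(\gamma-\zeta)$ is irreducible and has order $2$. Write $f=\Gamma^lf_1$ with $\Gamma\nmid f_1$. Then $f_1$ has order at least $k-2l$ and leading monomial $\zeta^{i-l}\eta^{j-l}$. It also satisfies (6.2), because the maximum of $i'-j'$ is additive under products and is zero for $\Gamma$.

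Written in $\zeta$ and $\gamma$, the polynomial $f_1$ contains the monomial $\zeta^{i-l}\gamma^{j-l}$. Hence
$$k-2l\leq(i-l)+2(j-l).$$

Next restrict $f_1$ to the curve $\Gamma=0$, on which $\zeta=(1-\eta)/\eta$ and $\gamma=(1-\eta)^2/\eta$. The result is a non-zero Laurent polynomial in $\eta$, vanishing at $\eta=1$ to order at least $k-2l$. By (6.2) its exponents lie between $j-i-r$ and $j-l$. Hence
$$k-2l\leq i+r-l.\qquad∎$$

**Proposition 6.7.** *For $u=s^q/q$ with an integer $q\geq2$ we have $\dim\mathcal K_d(g_u)\leq\alpha(n,d)$. Equality holds for $q=2$.*

*Proof.* Choose monomials $c$ in $A,B,L$ which form a basis of $\bar{\mathcal Y}$. The degree $r$ of $c$ in $s$ is its number of factors $B_a$. By Proposition 6.2 and Lemma 6.6, $\dim\mathcal K_d$ is at most the number of quadruples $(c,i,j,k)$ with $\deg c+2i+2j-k=d$ for which (6.1) has a solution. Here $\deg$ is the degree in the momenta.

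If a solution exists, the least one is $l=\max(0,k-i-r)$. Put
$$i_1=i-l,\qquad j_1=j-l,\qquad y=P^{\,i+2j-l-k}\,c,$$
and let $w$ be the number of factors $P$ and $B_a$ in $y$. Then $w-2j_1=i+r+l-k$. Our quadruples thus correspond bijectively to the quadruples $(y,i_1,j_1,l)$ with $i_1,j_1,l\geq0$ and
$$\deg y+i_1+2l=d,\qquad 2j_1\leq w,\qquad 2j_1=w\ \text{ if }\ l>0.\tag{6.3}$$
Here $y$ runs through the basis $\{P^mc:m\geq0\}$ of $\mathcal Y$.

The substitution $(A,B)\mapsto(B,-A)$, fixing $P$ and $L$, is an automorphism of $\mathcal Y$. It turns $w$ into the degree in $(P,A)$, which is the degree in the momenta minus the degree in the positions. By Section 2.2 there are therefore $D_{a,a-w}(n-1)$ basis elements $y$ of degree $a$ with given $w$.

For each of them with $a\leq d$, (6.3) has $\lfloor w/2\rfloor+1$ solutions with $l=0$. It has $\lfloor(d-a)/2\rfloor$ solutions with $l>0$ if $w$ is even, and none otherwise. By Lemma 2.1 the total is $\alpha(n,d)$.

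Now let $q=2$, so that $sh=2Pp_s+|p|^2$. Direct substitution gives the Killing tensors
$$\begin{aligned}
Z&=\tilde E/P&&=4vP+x\cdot p-2sp_s,\\
C_a&=(hB_a-|A|^2A_a)/P&&=2p_sp_a-hx_a,\\
J&=(hZ+A\cdot C)/P&&=4(vh-p_s^2).
\end{aligned}$$
Modulo $P$ we have $C_aB_b+ZA_aA_b\equiv(x\cdot p)p_ap_b-|p|^2x_ap_b$. Hence
$$G_{ab}=\Bigl(C_aB_b+ZA_aA_b+A_b\sum_mL_{am}A_m\Bigr)\Big/P$$
is a Killing tensor as well. Written in the form $f/P^k$, the tensors $Z,J,C_a,G_{ab}$ have the leading terms
$$\tilde E/P,\qquad \tilde Eh/P^2,\qquad B_ah/P,\qquad B_aB_bh/P^2.$$

Given a solution of (6.3), select $j_1$ disjoint pairs among the $w$ factors $P,B_a$ of $y$. Replace them according to
$$PP\mapsto h,\qquad PB_a\mapsto C_a,\qquad B_aB_b\mapsto G_{ab},$$
and multiply by $Z^{i_1}J^l$. This gives a Killing tensor $f/P^k$ of rank $d$ for which $f|_{P=0}$ has the leading term $c\,\tilde E^ih^j$. Distinct solutions give distinct quadruples $(c,i,j,k)$, so these $\alpha(n,d)$ tensors are linearly independent. ∎

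## 7. The submaximal dimension

### 7.1. Generating functions

It remains to compare $\alpha$ and $\beta$. We use characters of $\mathrm{GL}_2$ in variables $z_1,z_2$, and write
$$\tau=z_1z_2,\qquad\Pi_\pm=(1\pm z_1)(1\pm z_2),\qquad\Delta[f]=\frac{f(z_1)-f(z_2)}{z_1-z_2}.$$
The irreducible characters are $\chi_{a,b}=\Delta[z^{a-b+1}\tau^b]$. We call a symmetric power series *positive* if its coefficients in this basis are non-negative. Products of positive series are positive.

Let $\langle\chi\rangle$ be the series in $t$ whose $d$-th coefficient is the coefficient of $\chi_{d,d}$ in $\chi$. The rules of Cauchy and Pieri give
$$\Pi_-^{-N}=\sum D_{a,b}(N)\chi_{a,b},\qquad\langle\tau\chi\rangle=t\langle\chi\rangle,\qquad\langle\chi_{w,0}\,\chi_{a,b}\rangle=\delta_{w,a-b}\,t^a.\tag{7.1}$$
In particular,
$$\Pi_-^{-3}=\Delta\Bigl[\frac{z(1-z\tau)}{(1-z)^3(1-\tau)^3}\Bigr].\tag{7.2}$$
For the positive series $\Sigma=\sum_{w\text{ even}}\chi_{w,0}=(1+\tau)/(\Pi_-\Pi_+)$ we obtain
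$$\bigl\langle\Sigma\cdot\Delta[zf(z,\tau)]\bigr\rangle=\tfrac12\bigl(f(t,t)+f(-t,t)\bigr).\tag{7.3}$$

By (7.1) we have $\sum_d\rho(n,d)t^d=\langle\Sigma\,\Pi_-^{-n}\rangle$. Hence (1.1) becomes
$$\sum_d\alpha(n,d)t^d=\left\langle\frac{1+\tau}{\Pi_-^{n+1}\Pi_+}+\frac{\tau}{(1-\tau)^2\,\Pi_-^n\Pi_+}\right\rangle.\tag{7.4}$$

**Lemma 7.1.** *For $n\geq4$,*
$$\sum_d\bigl(\alpha(n,d)-\beta(n,d)\bigr)t^d=\frac{\langle\Sigma\,\Theta\,\Pi_-^{4-n}\rangle}{(1-t)(1-t^2)},\qquad
\Theta=\Delta\Bigl[\frac{z(z-\tau)(1+z\tau)(1-z^2\tau)}{(1-\tau)^3(1-z)^2(1-z^2)^2}\Bigr].$$

*Proof.* Let $\Lambda_w$ be the $\mathrm{GL}_2$-character of the kernel of $e^{w+1}$ on all polynomials on phase space. By (2.1) and (7.1),
$$\sum_d\beta(n,d)t^d=\Bigl\langle\sum_w\chi_{w,0}\Lambda_w\Bigr\rangle.$$

Complete $e$ to an $\mathfrak{sl}_2$-triple, under which $\mathbb C^n=2R_1\oplus(n-4)R_0$. The trivial summands contribute a factor $\Pi_-^{4-n}$, just as in (7.4). So it suffices to compute the series inside the brackets for $n=4$.

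The polynomials then form the symmetric algebra of $R_1\otimes U$, where $U$ has weights $z_1,z_1,z_2,z_2$. The multiplicity space of $R_k$ is $\bigoplus_jS_{k+j,j}(U)$, and we denote its character by $\Phi_k$. By the branching rule, $\Phi(z)=\sum\Phi_kz^k$ is the character of the Plücker algebra of the Grassmannian $G_2(\mathbb C^5)$, evaluated at $(\xi_1,\dots,\xi_5)=(z_1,z_1,z_2,z_2,z)$.

The Pfaffian resolution [BE77] gives this character as
$$\frac{1-\sigma_4+\sigma_1\sigma_5-\sigma_5^2}{\prod_{i<j}(1-\xi_i\xi_j)},$$
where the $\sigma_i$ are the elementary symmetric functions of the $\xi_j$. Therefore
$$\Phi(z)=\frac{(1+\tau)(1+z^2\tau^2)-2z\tau(z_1+z_2)}{(1-\tau)^3\,\Pi_-\Pi_+\,(1-zz_1)^2(1-zz_2)^2}.$$
In particular,
$$\Phi(1)=\frac{(1+\tau)(1-\tau)^2+2\tau\Pi_-}{(1-\tau)^3\,\Pi_-^3\Pi_+},\qquad
\Phi(z_i)=\frac{1+2\tau-z_i^2\tau(2+\tau)}{(1-\tau)^4\,\Pi_-\Pi_+\,(1-z_i^2)^2}.$$

The kernel of $e^{w+1}$ on $R_k$ has dimension $\min(w,k)+1$, and
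$$\sum_{w\geq0}\bigl(\min(w,k)+1\bigr)z^{w+1}=\frac{z(1-z^{k+1})}{(1-z)^2}.$$
Using $\Delta[z/(1-z)^2]=(1-\tau)/\Pi_-^2$, we find
$$\sum_w\chi_{w,0}\Lambda_w=\Delta\Bigl[\frac{z\Phi(1)-z^2\Phi(z)}{(1-z)^2}\Bigr]
=\frac{1+\tau}{\Pi_-^5\Pi_+}+\frac{2\tau}{(1-\tau)^2\Pi_-^4\Pi_+}-\frac{\Delta[\psi]}{(1-\tau)^4\Pi_-\Pi_+},$$
where
$$\psi=\frac{z^2\bigl(1+2\tau-z^2\tau(2+\tau)\bigr)}{(1-z)^2(1-z^2)^2}.$$

Subtracting this from the series in (7.4) leaves
$$\frac{\Sigma}{(1-\tau)(1-\tau^2)}\left(\frac{\Delta[\psi]}{(1-\tau)^2}-\frac\tau{\Pi_-^3}\right).$$
The last factor equals $\Theta$, by (7.2) and the identity
$$(1-\tau)z\bigl(1+2\tau-z^2\tau(2+\tau)\bigr)-\tau(1-z\tau)(1-z)(1+z)^2=(z-\tau)(1+z\tau)(1-z^2\tau).\qquad∎$$

### 7.2. Comparison of the two models

**Proposition 7.2.** *For $n\geq5$ we have $\beta(n,d)\leq\alpha(n,d)$, with strict inequality if $d\geq2$. For $n=4$ we have*
$$\alpha(4,d)\leq\beta(4,d)=\binom{d+7}7-\binom{d+4}7.$$

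*Proof.* For $z\in\{z_1,z_2\}$ we have $\Pi_-=(1-z)(z-\tau)/z$. Hence
$$\frac\Theta{\Pi_-}=\Delta\left[\frac{z^2(1+z\tau)}{(1-\tau)^2(1-z)^3(1-z^2)}\left(\frac1{1-\tau}+\frac{z^2}{1-z^2}\right)\right].$$
This series is positive and contains $3\chi_{2,0}$. For $n\geq5$, the series in Lemma 7.1 is therefore coefficientwise at least $3t^2/\bigl((1-t)(1-t^2)\bigr)$.

For $n=4$, Lemma 7.1 and (7.3) give
$$\sum_d\bigl(\beta(4,d)-\alpha(4,d)\bigr)t^d=\frac{t(1+t+t^2)}{(1-t)(1-t^2)^4},\tag{7.5}$$
which has non-negative coefficients. Since $2(1+\tau)=\Pi_-+\Pi_+$, the series in (7.4) equals
$$\tfrac12\Pi_-^{-5}+\frac{1+\tau^2}{2(1-\tau)(1-\tau^2)}\,\Sigma\,\Pi_-^{-3}.$$
By (7.1)–(7.3) it follows that
$$\sum_d\alpha(4,d)t^d=\frac{1+3t+t^2}{2(1-t)^7}+\frac{(1+t^2)(1+t+4t^2+t^3+t^4)}{2(1-t)^7(1+t)^4}.$$
Adding (7.5), we obtain $\sum_d\beta(4,d)t^d=(1-t^3)/(1-t)^8$. ∎

### 7.3. The gap theorem

The preceding results combine to the solution of the gap problem.

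**Theorem 7.3.** *Let $(M,g)$ be a connected smooth pseudo-Riemannian manifold of dimension $n\geq3$ which is not of constant curvature, and let $d\geq1$.*

1. *If $n\neq4$, then $\dim\mathcal K_d(g)\leq\alpha(n,d)$. This bound is attained in every indefinite signature.*
2. *If $n=4$, then $\dim\mathcal K_d(g)\leq\binom{d+7}7-\binom{d+4}7$. This bound is attained in Riemannian and in split signature.*

*In each case one metric attains the bound for all $d$. For $n\geq5$ and $d\geq2$, every metric attaining it is conformally flat.*

*Proof.* If the Weyl tensor is non-zero somewhere, then $n\geq4$. Corollary 3.3 with Propositions 4.2 and 5.1 then gives $\dim\mathcal K_d(g)\leq\beta(n,d)$.

Otherwise $g$ degenerates to a plane wave whose profile is not a Möbius function, by Proposition 4.3. If the profile is not rational, Proposition 6.4 gives $\dim\mathcal K_d(g)\leq\alpha(n,d)$. If it is rational, the same bound follows from Lemma 6.5 and Proposition 6.7.

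Proposition 7.2 now yields both upper bounds and the statement on conformal flatness. Metrics attaining the bounds are given in Sections 8.1–8.3. ∎

## 8. Examples

### 8.1. The extremal plane wave

The metric (1.2) is not of constant curvature, by (4.3). It exists in every indefinite signature, and its complexification is the plane wave with profile $s^2/2$. The tensors constructed in Proposition 6.7 are regular for $s>0$. Taking real and imaginary parts, we see that (1.2) has exactly $\alpha(n,d)$ independent Killing tensors of rank $d$. In rank two this number is
$$\alpha(n,2)=\frac{n^2(n^2-1)}{12}+n^2-n+2.$$

Among four-dimensional Lorentzian metrics, the submaximal dimension thus lies between $\alpha(4,d)$ and $\beta(4,d)$. In rank two these are $34$ and $36$.

### 8.2. The Weyl model

For $n=4$ and real $\kappa\neq0$, the metric (4.1) has split signature and non-zero Weyl tensor. By Propositions 5.1 and 7.2 it attains the bound of Theorem 7.3.

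### 8.3. The complex projective plane

The moment map of $T^*\mathbb{CP}^2$ has as its image the matrices in $\mathfrak{su}(3)$ with eigenvalues $i\lambda,-i\lambda,0$. These are Zariski dense in the irreducible cubic hypersurface $\det=0$. So the eight Killing vectors satisfy a single relation, of degree three. Their products of degree $d$ span a space of dimension $\binom{d+7}7-\binom{d+4}7$, compare [Ea23]. The Fubini–Study metric is therefore submaximal in every rank.

### 8.4. A Riemannian family

The metric $(1+|x|^2)\,|dx|^2$ on $\mathbb R^n$ is a Stäckel transform of the isotropic harmonic oscillator and has non-constant curvature [BEHR08]. It admits the Killing tensors
$$x_ap_b-x_bp_a,\qquad p_ap_b-h\,x_ax_b.$$
Their lowest order terms at the origin generate all flat Killing tensors of type $S_{d,b}$ with $d-b$ even. Hence the Riemannian submaximal dimension for $n\neq4$ lies between $\rho(n,d)$ and $\alpha(n,d)$.

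For fixed $d$ these two numbers differ by $O(n^{2d-2})$, whereas $\nu(n,d)-\rho(n,d)$ has degree $2d-1$ in $n$. This determines the Riemannian gap to leading order in the dimension.
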